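# Scaling law for the stability border of a dipolar Bose-Einstein condensate with tilted polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of atoms that a dipole-dominated condensate can hold depends strongly on the aspect ratio $\lambda$ of the trap and on the tilt angle $\alpha$ of the dipoles. We determine this dependence, up to constant factors, for all $\lambda\ge1$ and all $\alpha$ within the three-dimensional Gross-Pitaevskii equation. At fixed scattering length the stability border is governed by the single variable $s=\sqrt\lambda\,(\cos^2\alpha-\cos^2\alpha_c)$, where $\alpha_c$ is a critical angle. In radial oscillator units the critical particle number is of order $(1+s)^3$ for $s\ge0$ and of order $1/(1+|s|)$ for $s\le0$. We prove that a local energy minimum exists below this border, and that above it every nodeless stationary state, whatever its shape, is dynamically unstable. No variational ansatz, dimensional reduction or local density approximation is used.

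## I. Introduction

In condensates of strongly magnetic atoms such as $^{164}$Dy, the dipole length $a_{\rm dd}$ can exceed the scattering length $a$ [1,2]. The mean-field energy is then unbounded from below, and the condensate is at best metastable. Its stability border has been measured with chromium [3]. In dysprosium the instability leads to droplets [4].

Zajec and Wunner [5] computed this border numerically as a function of the tilt angle and the aspect ratio, for selected parameters. Its general form has remained open. In flat traps the Thomas-Fermi profile resists scaling deformations at any particle number [6], yet the condensate decays through rotons [7], and structured ground states appear close to the border [8].

The closest analytical work treats a layer that is uniform in the plane. Baillie and Blakie [9] obtained its stability diagram for all tilts. Mishra and Nath [10] discussed its roton and phonon instabilities and the angle at which the effective coupling vanishes. Such results are transferred to traps by a local density approximation [9,11], which fails near that angle and says nothing about structured or soliton-like [12] states. Recent studies of tilted dipoles include quantum and thermal fluctuations, and are numerical [13]. On the rigorous side, local minima are known to exist for weak traps or small mass [14], and existence criteria are known for two-dimensional reductions [15]. To our knowledge, no two-sided estimate of the border that is uniform in $\lambda$ and $\alpha$ has been published.

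We measure lengths in units of $l_\perp=\sqrt{\hbar/m\omega_\perp}$ and energies in units of $\hbar\omega_\perp$. We write $\mathbf x=(\mathbf r,z)$ for positions and $\mathbf q=(\mathbf p,q_z)$ for wave vectors. The Gross-Pitaevskii equation reads

$$
i\partial_t\psi=H\psi,\qquad H=-\tfrac12\Delta+V+U\rho,\qquad V=\tfrac12(r^2+\lambda^2z^2), \tag{1}
$$

with $\rho=|\psi|^2$ and the normalization $\int\rho=M=12\pi Na_{\rm dd}/l_\perp$. The contact and dipolar interactions together form the Fourier multiplier

$$
U(\mathbf q)=P(\mathbf q)-b,\qquad P(\mathbf q)=\frac{(\mathbf q\cdot\mathbf e)^2}{q^2},\qquad b=\frac13\Big(1-\frac a{a_{\rm dd}}\Big). \tag{2}
$$

Here $\mathbf e=(\sin\alpha,0,\cos\alpha)$ is the polarization axis, with $0\le\alpha\le\pi/2$. Tilting it is equivalent to rotating the trap as in [5]. We assume $-2a_{\rm dd}\le a<a_{\rm dd}$, that is, $0<b\le1$, and define

$$
\cos^2\alpha_c=b,\qquad \delta=\cos^2\alpha-b,\qquad s=\delta\sqrt\lambda . \tag{3}
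$$

In the next section we state the scaling law, prove its two halves, and apply it to the stability diagrams of dysprosium.

## II. Stability border

We consider positive solutions of $H\psi=\mu\psi$ in the energy space $\Sigma=\{\psi:\psi,\nabla\psi,|\mathbf x|\psi\in L^2\}$. This is the class explored by imaginary-time evolution from a Gaussian. By standard elliptic theory these solutions are smooth and decay rapidly, and positivity implies $H\ge\mu$. We call $\psi$ *stable* if the second variation of the energy is nonnegative,

$$
Q(u)=\langle u,(H-\mu)u\rangle+2\langle\psi u,U\psi u\rangle\ge0\quad\text{whenever}\quad\int\psi u=0 . \tag{4}
$$

Complex $u$ are allowed, since $Q(u)=Q(\mathrm{Re}\,u)+Q(\mathrm{Im}\,u)$. Local minima of the energy are stable. The lowest squared Bogoliubov frequency is the minimum of $Q(u)/\langle u,(H-\mu)^{-1}u\rangle$ over $u\perp\psi$ [16], so a state that violates (4) has an exponentially growing mode.

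**Theorem.** *Let*

$$
\mathcal M(s)=\begin{cases}(1+s)^3,&s\ge0,\\ (1+|s|)^{-1},&s\le0.\end{cases} \tag{5}
$$

*There are an absolute constant $c>0$ and a constant $C_b$, depending only on $b$, such that the following holds for all $\lambda\ge1$ and all $\alpha$.*

*(i) If $M\le c\,\mathcal M(s)$, the energy at fixed $M$ has a positive local minimizer in $\Sigma$.*

*(ii) If $M>C_b\,\mathcal M(s)$, no positive stationary state is stable.*

We write $X\lesssim Y$ for $X\le CY$. The constants are absolute in Secs. II A and II B and may depend on $b$ afterwards. We also use $t_\pm=\max(\pm t,0)$ and $\mu'=\mu-\lambda/2$. The operator $h=\frac12(-\partial_z^2+\lambda^2z^2-\lambda)$ has the normalized ground state $\chi(z)$, with eigenvalue $0$ and gap $\lambda$. Note that $|\delta|\le1$.

### A. Interaction in a thin cloud

We split $U=\delta+W$, where

$$
W(\mathbf q)=\frac{q_x^2\sin^2\alpha-p^2\cos^2\alpha+q_xq_z\sin2\alpha}{q^2}.
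$$

Every term of the numerator contains an in-plane momentum, which makes $W$ weak in a thin cloud. To quantify this, let $|f|_j=\sup_{\mathbf r}(\int|f|^jdz)^{1/j}$. Let $[f]_j$ be the supremum of $|\mathbf d|^{-1/2}|f(\cdot+\mathbf d)-f|_j$ over in-plane shifts $\mathbf d$. Then

$$
|\sigma|_1\le\sigma_0,\quad|\nabla_\perp\sigma|_1\le\sigma_0\Lambda,\quad[\nabla_\perp\sigma]_1\le\sigma_0\Lambda^{3/2}\quad\Longrightarrow\quad\|W\sigma\|_\infty\lesssim\sigma_0\Lambda . \tag{6}
$$

Indeed, $W$ is a combination of the operators $\int_0^\infty dt\,\partial_i\partial_je^{t\Delta}$ with $i\in\{x,y\}$. The heat kernel in $z$ obeys $|G_t|\lesssim t^{-1/2}$, $|G_t'|\lesssim t^{-1}$ and $\int_0^\infty|G_t'(z)|dt\le\frac12$. There are three contributions.

- For $t\ge\Lambda^{-2}$ the integrand is $O(\sigma_0t^{-3/2})$.
- For $t\le\Lambda^{-2}$ and $j\ne z$ it is $O(\sigma_0\Lambda^{3/2}t^{-3/4})$.
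- For $t\le\Lambda^{-2}$ and $j=z$ we replace $e^{t\Delta_\perp}\partial_i\sigma$ by $\partial_i\sigma$. The error is again $O(\sigma_0\Lambda^{3/2}t^{-3/4})$, and the remaining term integrates to at most $\frac12|\partial_i\sigma|_1$.

Integration over $t$ gives (6).

We shall use the trial function $\varphi=(\pi R^2)^{-1/2}e^{-|\mathbf r-\mathbf r_0|^2/2R^2}\chi(z)$. It obeys $\varphi^2\lesssim\sqrt\lambda/R^2$, and (6) gives $\|W\varphi^2\|_\infty\lesssim R^{-3}$. Hence, for any density of mass $M$,

$$
\langle\varphi,H\varphi\rangle-\frac\lambda2\le C\Big(\frac1{R^2}+R^2+r_0^2+\frac M{R^3}\Big)+\delta\int\rho\varphi^2 . \tag{7}
$$

Next, let $n=\int\rho\,dz$ be the column density and $n_\infty$ its supremum. Suppose that $(H_\perp+h)\psi=B\psi$, where $H_\perp=\frac12(-\Delta_\perp+r^2)$ and $B$ is a bounded function. With $\Lambda^2=1+\|B\|_\infty$ we have

$$
\|\rho\|_\infty\lesssim n_\infty(\sqrt\lambda+\Lambda),\qquad\|W\rho\|_\infty\lesssim n_\infty\Lambda . \tag{8}
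$$

To see this, write $\psi=\int_0^\infty dt\,e^{-t(H_\perp+h+\Lambda^2)}(\Lambda^2+B)\psi$ and use Mehler's formula. The operator $e^{-th}$ is a contraction on $L^2(dz)$ and maps it to $L^\infty$ with norm $\lesssim\lambda^{1/4}+t^{-1/4}$. This gives the first bound.

The $j$th derivatives of the kernel of $e^{-tH_\perp}$ have $L^1$ norm $\lesssim t^{-j/2}$ for $j\le2$. Therefore $|\nabla_\perp\psi|_2\lesssim\sqrt{n_\infty}\,\Lambda$ and $[\nabla_\perp\psi]_2\lesssim\sqrt{n_\infty}\,\Lambda^{3/2}$. The second bound now follows from (6) with $\sigma=\psi^2$.

### B. Stable ground states

A wide cloud can collapse locally at little cost to its total energy. To prove (i) we therefore penalize large column densities and then show that the penalty is inactive, in the spirit of [17].

Let $M\le c\,\mathcal M(s)$ with $c\le1/8$, and set

$$
K=\max\{1,(s_+M)^{1/4}\},\qquad\xi=M/K^3,\qquad n_*=AM/K^2 .
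$$

The absolute constant $A\ge2$ is fixed below. We have $s_-M\le c$. We also have $\xi\le(8c)^{1/4}$, because $\xi\le M\le8c$ for $s\le1$ and $\xi\le(M/s^3)^{1/4}$ for $s\ge1$.

With $w=\sqrt n$ and $v=(w-\sqrt{n_*})_+$, we add a penalty to the energy $E$:

$$
\tilde E=E+\int(\Gamma v^8-v^2)\,d^2r,\qquad\Gamma>0 .
$$

The one-dimensional Sobolev inequality gives $\|\rho\|_2^2\lesssim(\int n^3)^{1/2}\|\partial_z\psi\|_2$, and the penalty dominates $\int n^3$. Thus $\tilde E$ is coercive at fixed mass. Since $\Sigma$ embeds compactly in $L^4$, there is a minimizer $\psi\ge0$. It solves

$$
(H+\Pi)\psi=\mu\psi,\qquad\Pi=\Pi_0-v/w,\qquad\Pi_0=4\Gamma v^7/w .
$$

Because $U\rho\in L^3$ and $\Pi\ge-1$, elliptic regularity shows that $\psi$ is positive, bounded, of class $C^2$ and rapidly decaying. All suprema below are therefore finite.

We multiply this equation by $\psi$, integrate over $z$, and use $w\Delta_\perp w\ge\int\psi\Delta_\perp\psi\,dz$. The result is

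$$
-\tfrac12\Delta_\perp w+(\gamma+\Pi_0)w\le\Lambda_0^2w,
$$

where

$$
\gamma=\frac1n\int(\psi h\psi+\delta_+\rho^2)\,dz\ge0,\qquad\Lambda_0^2=1+\mu'_++\|W\rho\|_\infty+\delta_-\|\rho\|_\infty .
$$

Comparison with the heat flow for a time $\Lambda_0^{-2}$, and evaluation at a maximum $\mathbf r_m$ of $w$, give

$$
n_\infty\lesssim\Lambda_0^2M,\qquad\gamma(\mathbf r_m)+\|\Pi_0\|_\infty\le\Lambda_0^2 . \tag{9}
$$

Here we used that $\Pi_0$ increases with $w$.

The support of $\Pi_0$ has area at most $M/n_*=K^2/A$. The inequality $H+\Pi\ge\mu$ and (7), with $R=K$ and $\mathbf r_0=0$, therefore yield $\mu'\le CK^2+\Lambda_0^2/A$. Also $\mu'\ge-\Lambda_0^2$. We apply (8) with $B=\mu'-U\rho-\Pi$ and obtain

$$
\Lambda_0^2\lesssim K^2+n_\infty\Lambda+s_-n_\infty,\qquad\Lambda^2\lesssim\Lambda_0^2+|s|n_\infty+n_\infty\Lambda . \tag{10}
$$

Hence $\Lambda_0^2+\Lambda^2\lesssim K^2+|s|n_\infty+n_\infty^2$, with constants independent of $A$ and $\Gamma$.

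If $n_\infty>4n_*$, then $\|\Pi_0\|_\infty\ge\Gamma n_\infty^3/32$. This contradicts (9) once $\Gamma$ is large enough, and we fix such a $\Gamma$ (it may depend on all parameters). Thus $n_\infty\le4A\xi K$ and $|s|n_\infty\le4AK^2$. If $c$ is small in terms of $A$, we obtain $\Lambda\lesssim\sqrt AK$. Equation (10) then gives $\Lambda_0\lesssim K$, with a constant independent of $A$.

If $K=1$, (9) gives $n_\infty\lesssim M$. If $K>1$, then $K=\xi s\le\xi\sqrt\lambda$, so that $\gamma(\mathbf r_m)\le\lambda/2$ for small $c$. The gap of $h$ implies $(\int\chi\psi\,dz)^2\ge n_\infty/2$ at $\mathbf r_m$. By Hölder's inequality, $\int\rho^2dz\gtrsim\sqrt\lambda\,n_\infty^2$ there. Now (9) gives $n_\infty\lesssim K^2/s=M/K^2$.

In both cases $n_\infty\le C_1M/K^2$, with $C_1$ independent of $A$. We choose $A>C_1$, and then $c$. It follows that $n_\infty<n_*$, so $\psi$ solves the original equation.

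Finally, let $\psi'\to\psi$ in $\Sigma$ at fixed mass. The area of $\{n'>n_*\}$ tends to zero, and hence $\|\nabla v'\|_2\to0$. By the planar Gagliardo-Nirenberg inequality $\int v'^8\lesssim\|v'\|_2^2\|\nabla v'\|_2^6$, the penalty is nonpositive near $\psi$. Therefore

$$
E(\psi')\ge\tilde E(\psi')\ge\tilde E(\psi)=E(\psi),
$$

which proves (i).

### C. Sum rule and density bound

From now on $\psi$ is an arbitrary stable positive state. Let $S=|\hat\rho|^2/(2\pi)^3$, so that $\int S=\int\rho^2$. Let $T(\rho)=\frac12\int|\nabla\sqrt\rho|^2$ be the kinetic energy, and let $T_y$ be its $y$ part. We define

$$
I=\int SU,\qquad\mathcal E=\langle\psi,(H_\perp+h)\psi\rangle,\qquad K^2=\mathcal E/M+|\mu'|\ge1 .
$$

This definition of $K$ replaces that of Sec. II B. Since $\mu'M=\mathcal E+I$, we have $|I|\le K^2M$. Moreover,

$$
\int r^2\rho\le2K^2M,\qquad\int z^2\rho\le M\Big(\frac1\lambda+\frac{2K^2}{\lambda^2}\Big). \tag{11}
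$$

We first displace the cloud periodically along $y$, which is perpendicular both to the dipoles and to the tight axis. This produces the mean-field form of the third-moment sum rule [18]. Take $u=e^{iky}(\partial_y+ik/2)\psi$, for which $\psi u=\frac12\partial_y(e^{iky}\rho)$ integrates to zero. We use the identities

$$
e^{-iky}He^{iky}=H+k(-i\partial_y+k/2),\qquad(H-\mu)\partial_y\psi=-\psi\,\partial_y(V+U\rho),
$$

and find

$$
2Q(u)=M+6k^2T_y+\frac{k^4M}4+\int S\,\big[(q_y+k)^2U(\mathbf q+k\hat{\mathbf y})-q_y^2U(\mathbf q)\big].
$$

Because $S$ and $U$ are even, the bracket may be symmetrized in $k$. With $q_0^2=q_x^2+q_z^2$, it then equals $k^2(U-PG)$, where

$$
G=\frac{q_0^2(k^2+5q_y^2)+(q_y^2-k^2)^2}{Z},\qquad Z=q_0^4+2q_0^2(q_y^2+k^2)+(q_y^2-k^2)^2 .
$$

The essential point is that $G$ is positive. Its numerator is at least $(Z-q_0^4)/2$, and $Z-q_0^4\ge2q_0^2k^2$. Hence $G\ge k^2/(q^2+2k^2)$, and every stable state obeys

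$$
\int S\,\frac{k^2P}{q^2+2k^2}\le I+6T_y+\frac{k^2M}4+\frac M{k^2}\qquad(k>0). \tag{12}
$$

For $k=K$ this gives $\int SP/(q^2+K^2)\lesssim M$. We now remove the angular factor $P$ and show that

$$
\boxed{\ \int\frac{S}{q^2+K^2}\lesssim M.\ } \tag{13}
$$

Let $\eta$ be an even probability distribution. Testing $H\ge\mu$ with $\sqrt{\rho*\eta}$, and with translates of $\sqrt\eta$ when $\eta$ is a smooth density, gives

$$
T(\rho)-T(\rho*\eta)+\int SU(1-\hat\eta)\le M\int V\eta, \tag{14}
$$

$$
b\,\rho*\eta\le P\rho*\eta+V+\int V\eta+T(\eta)-\mu . \tag{15}
$$

By convexity of $T$ [19], $T(\rho*\eta)$ is bounded both by $T(\rho)$ and by $MT(\eta)$.

*Dipoles close to the plane, $\cos^2\alpha\le b/2$.* Take the in-plane distribution with $\hat\eta=K^2/(K^2+p^2)$, for which $\int V\eta=2/K^2$. Then (14) gives $\int S(b-P)\hat\eta\le3K^2M$.

We have $P\le3b/4+3p^2/q^2$. Where $p^2\le bq^2/24$, this implies $b-P\ge b/8$. Elsewhere $\hat\eta\le(24/b)K^2/(K^2+q^2)$. Thus, for all $\mathbf q$,

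$$
\frac b8\hat\eta\le(b-P)\hat\eta+\frac{24}b\,\frac{K^2P}{K^2+q^2}.
$$

Integrating against $S$ and using $\hat\eta\ge K^2/(K^2+q^2)$ proves (13).

*Remaining angles, $\cos^2\alpha\ge b/2$.* Fix a radial probability density $\eta_1$, supported in the unit ball, with smooth square root. Put $\eta_\kappa(\mathbf x)=\kappa^3\eta_1(\kappa\mathbf x)$, $\rho_\kappa=\rho*\eta_\kappa$, and

$$
D(\kappa)=\int SP\,(1+q^2/\kappa^2)\,\hat\eta_\kappa^2\ \ge\ \|P\rho_\kappa\|_2^2+\kappa^{-2}\|\mathbf e\cdot\nabla\rho_\kappa\|_2^2 .
$$

We claim that for $\kappa\ge K$

$$
\|\rho_\kappa\|_2^2\lesssim D(\kappa)+MK^2+M\min\{\kappa^4/\lambda,\ \lambda^2/\kappa^2\}. \tag{16}
$$

For $\kappa\ge\sqrt\lambda$ this follows directly from (14) with $\eta=\eta_\kappa*\eta_\kappa$.

For $\kappa\le\sqrt\lambda$, consider the outer region $O=\{|z|\ge2/\kappa\}$. There $-\mu\le\kappa^2\le\lambda^2/\kappa^2\lesssim V$, so (15) becomes $b\rho_\kappa\le P\rho_\kappa+CV$. Multiplying by $\rho_\kappa$ and integrating over $O$, we get

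$$
\int_O\rho_\kappa^2\lesssim D(\kappa)+K^2M+\int_{|z|\ge1/\kappa}\lambda^2z^2\rho .
$$

Write $\psi=\chi(z)\phi_0(\mathbf r)+\psi_1$, with $\psi_1$ orthogonal to $\chi$ at each $\mathbf r$. The gap of $h$ gives $\int\lambda^2z^2\psi_1^2\le3\mathcal E$. The first part contributes at most $M\lambda^2\kappa^4\int z^6\chi^2dz\lesssim M\kappa^4/\lambda$. This proves the claimed bound on $O$.

Translation by $4\mathbf e/(\kappa\cos\alpha)$ moves the complement of $O$ into $O$. It changes $\rho_\kappa$ in $L^2$ by at most $C\kappa^{-1}\|\mathbf e\cdot\nabla\rho_\kappa\|_2$, so (16) follows.

We now integrate (16) against $d\kappa/\kappa^3$ over $[K,\infty)$. Since $\hat\eta_\kappa\ge1/2$ for $q\le\kappa$, the left side controls the integral in (13). Since $\hat\eta_1$ decays rapidly, the term $D$ gives at most $C\int SP/(q^2+K^2)\lesssim M$. The other terms give $O(M)$. This completes the proof of (13).

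By the Cauchy-Schwarz inequality, (13) implies

$$
\Big(\int\rho\zeta\Big)^2\lesssim M\big(\|\nabla\zeta\|_2^2+K^2\|\zeta\|_2^2\big) \tag{17}
$$

for every real test function $\zeta$.

### D. Loss of stability

It remains to bound $K$ and $M$ in terms of $s$. We measure the concentration of the cloud by

$$
\beta=\sup_{\mathbf x_0}\frac1M\int\rho\,e^{-K^2|\mathbf x-\mathbf x_0|^2}.
$$

Inserting this Gaussian in (17), and comparing a sharp momentum cutoff with a Gaussian one, we find

$$
KM\lesssim\beta^{-2},\qquad\int_{q\le K}S\lesssim\beta K^3M^2 . \tag{18}
$$

We shall show that for some $\beta_0>0$ depending only on $b$,

$$
\beta\le\beta_0\quad\Longrightarrow\quad K\lesssim1+s_+\quad\text{and}\quad M\lesssim K^3 . \tag{19}
$$

Let $\tau\le1/8$ be small. Until it is fixed, constants do not depend on it. Put $J=\lceil1/\tau\rceil$ and $\kappa_0=\tau^{2J-1}$. The shells $\tau^{2j}K\le q<\tau^{2j-2}K$, for $j=1,\dots,J$, are disjoint. By (13) their total weight under $S$ is $O(K^2M)$. Hence there is a $\kappa\in[\kappa_0K,\tau K]$ such that

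$$
\int_{\tau\kappa\le q<\kappa/\tau}S\lesssim\tau K^2M . \tag{20}
$$

We test (4) with density waves $u=\psi(f-\bar f)$, where $f=e^{i\mathbf k\cdot\mathbf x}$, $\bar f=\int\rho f/M$ and $k\le K$. To estimate the terms containing $\bar f$, write $\psi=\chi\phi$ and multiply the stationary equation by $f\psi$:

$$
\int f\rho\,(U\rho+\tfrac12r^2-\mu')=-\tfrac12\int\chi^2\nabla\phi\cdot\nabla(f\phi).
$$

Since $\frac12\int\chi^2|\nabla\phi|^2+\frac12\int r^2\rho=\mathcal E$, it follows that $|\int f\rho\,U\rho|\le2K^2M$. Stability therefore requires

$$
\int S(\mathbf q)\,U(\mathbf q+\mathbf k)\,d^3q\ge-\tfrac14k^2M-C|\bar f|K^2M . \tag{21}
$$

We average (21) over the set $\kappa/2\le k\le\kappa$, $|\mathbf k\cdot\mathbf e|\le\tau\kappa$, whose volume is $\gtrsim\tau\kappa^3$. Set $\beta_0=\tau^3\kappa_0^3$. If $\beta\le\beta_0$, (18) shows that the average of $|\bar f|^2$ is $O(\tau^2)$. The average of $U(\mathbf q+\mathbf k)$ behaves as follows.

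- For $q\le\tau\kappa$ it is $-b+O(\tau^2)$.
- In the shell (20) it is bounded by one in modulus.
- For $q\ge\kappa/\tau$ it is $U(\mathbf q)+O(\kappa^2/q^2)$, because the set is symmetric. Here $\kappa^2/q^2\le2\tau^2K^2/(q^2+K^2)$.

With $X=\int_{q\ge\kappa}SU$ and $Y=\int_{q<\kappa}S$, the bounds (13) and (20) now give

$$
bY\le X+C\tau K^2M . \tag{22}
$$

In particular, $I\ge X-bY\ge-C\tau K^2M$. Consequently $K^2M=\mu'M-I+|\mu'|M\le2\mu'_+M+C\tau K^2M$, and for small $\tau$

$$
\mu'\ge K^2/4 . \tag{23}
$$

Next we exclude thick clouds. Suppose that $K^4\ge\lambda^2/(\tau\kappa_0^2)$, and use (14) with $\eta=\eta_\kappa$. We have $1-\hat\eta_\kappa=O(\tau^2)$ for $q\le\tau\kappa$, and $\hat\eta_\kappa=O(\kappa^2/q^2)$ for $q\ge\kappa/\tau$. Using (13) and (20) as before, we obtain

$$
T+X\lesssim\tau K^2M+\kappa^2M+\lambda^2M/\kappa^2\lesssim\tau K^2M .
$$

Together with (22), this bounds each of $T$, $X$, $Y$ and $I\le X+Y$ from above by $C\tau K^2M$. The virial identity $\int V\rho=T+\frac34I$ gives $\mu M=2T+\frac74I\lesssim\tau K^2M$. This contradicts (23) for small $\tau$. We fix such a $\tau$, depending only on $b$, and conclude that $K\lesssim\sqrt\lambda$.

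By (11), half of the mass now lies in a cylinder of radius $CK$ and height $C/K$. A smooth cutoff of this cylinder in (17) gives $M\lesssim K^3$. We insert this bound and (23) into $H\ge\mu$ and (7), with $R=\theta K$, $0<\theta\le1$ and $\mathbf r_0=0$:

$$
K^2\lesssim\theta^2K^2+\theta^{-3}+\theta^{-2}s_+K .
$$

A small fixed $\theta$ yields $K\lesssim1+s_+$, which proves (19).

If instead $\beta>\beta_0$, then (18) gives $M\lesssim1/K\le1$. Thus $M\lesssim(1+s_+)^3$ in all cases, and (ii) is proved for $s\ge0$.

Now let $s<0$. Both alternatives give $KM\lesssim1$. If $K\ge\sqrt\lambda$, then $M\lesssim1/\sqrt\lambda\le1/|s|$. Assume therefore that $K\le\sqrt\lambda$. There is a point $\mathbf r_0$ with

$$
\int\rho\,e^{-K^2|\mathbf r-\mathbf r_0|^2}\gtrsim M .
$$

For $\beta>\beta_0$ this follows from the definition of $\beta$. For $\beta\le\beta_0$ we have $K\lesssim1$, and (11) allows $\mathbf r_0=0$.

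By (11), the region $\{r\le LK,\ |z|\le L/\sqrt\lambda\}$ carries at least half of this integral if $L$ is a large constant. Hence $r_0\lesssim K$, and the trial function with $R=1/K$ satisfies $\int\rho\varphi^2\gtrsim\sqrt\lambda K^2M$. Since $\delta<0$ and $\mu'\ge-K^2$, the inequality $H\ge\mu$ and (7) give

$$
|s|K^2M\lesssim K^2+K^3M\lesssim K^2 .
$$

Thus $M\lesssim1/(1+|s|)$, and the proof of (ii) is complete. ∎

### E. Stability diagrams for dysprosium

Let $N_c$ be the supremum of the particle numbers that admit a stable positive state, and let $l_z=l_\perp/\sqrt\lambda$. Up to factors that depend only on $b$, the theorem states that

$$
\frac{N_ca_{\rm dd}}{l_z}\asymp\begin{cases}\lambda^2\,(\cos^2\alpha-b)^3,&s\ge1,\\ \lambda^{1/2},&|s|\le1,\\ (b-\cos^2\alpha)^{-1},&s\le-1.\end{cases} \tag{24}
$$

At fixed axial confinement, flattening the trap raises the particle number quadratically for $\alpha<\alpha_c$, and only as a square root at $\alpha_c$. For $\alpha>\alpha_c$ the gain saturates. For $b<1$, the crossover occupies an angular window of width $\lambda^{-1/2}$. The ratios $a_{\rm dd}/a=1.1$, $1.3$ and $1.5$ used in [5] correspond to $\alpha_c\approx80^\circ$, $74^\circ$ and $71^\circ$.

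The diagram of the largest admissible angle against $\lambda$ in [5] is drawn at fixed $M_z=12\pi Na_{\rm dd}/l_z$. For large $M_z$, inversion of (24) gives the asymptotic shape of this curve:

$$
\cos^2\alpha_{\max}-b\asymp\begin{cases}M_z^{1/3}\lambda^{-2/3},&M_z^{1/2}\ll\lambda\ll M_z^2,\\ -1/M_z,&\lambda\gg M_z^2.\end{cases}
$$

The cubic law has a heuristic explanation, which is not used in the proof. For waves along $y$, the uniform layer [9,10] has the long-wavelength spectrum

$$
\omega^2=p^2\Big[\frac{p^2}4+n\Big(\frac s{\sqrt{2\pi}}-\frac p2\cos^2\alpha\Big)\Big].
$$

For $s\gg1$ its roton softens at $n\sim s$. The Thomas-Fermi radius is then of order $s$, so that $M\sim s^3$. The theorem shows that this order is attained by the trapped three-dimensional cloud, and that no structured positive state can exceed it.

## III. Conclusion

We have determined the mean-field stability border of a dipolar condensate, up to constant factors, for every spherical or oblate axisymmetric harmonic trap and every tilt of the polarization. One scaling variable covers the roton-limited regime, the attractive regime and the crossover between them. The upper bound rests on the explicit inequality (12) and applies to all nodeless states, including biconcave, symmetry-broken and soliton-like ones.

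The result fixes the exponents but not the prefactors, and the constant $C_b$ is not uniform as $a\to a_{\rm dd}$. Numerical work such as [5] is still needed to locate the border for given parameters. Vortex states, prolate and toroidal traps, and the quantum fluctuations that stabilize droplets lie outside the theorem. It remains open whether the critical value of $M$ converges to a function of $s$ as $\lambda\to\infty$ at fixed $b$.
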